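\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\w}{\underline{w}}
\newcommand{\us}{\underline{s}}
\newcommand{\uH}{\underline{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Planted cliques and combinatorial Kazhdan--Lusztig theory]{Planted cliques and the limits of\\ combinatorial Kazhdan--Lusztig theory}
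\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Libedinsky and Williamson asked for a rule which selects, among the light leaves of a reduced word, a basis of the space whose graded dimension is the Kazhdan--Lusztig polynomial. We prove that every such rule detects planted cliques of logarithmic size in random graphs. Under the planted clique hypothesis, their problem therefore has no solution which can be evaluated in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $n_{x,w}(q)$ of a Coxeter system $(W,S)$ have non-negative coefficients \cite{KL79,EW14}, and one would like to know what these coefficients count. Deodhar suggested that they should count paths \cite{Deo90}. A reduced word $\w$ for $w$ determines a set $\Path(x,\w)$ of paths in $W$ from the identity to $x$, each with a degree, and he sought a subset $X\subseteq \Path(x,\w)$ for which
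\begin{equation}\label{count}
n_{x,w}(q)=\sum_{\sfP\in X}q^{\deg(\sfP)}.
\end{equation}
Such subsets exist, but \eqref{count} only prescribes how many paths of each degree to take.

Libedinsky and Williamson used Soergel bimodules to sharpen the question \cite{LW21}. The polynomial $n_{x,w}(q)$ is the graded dimension of a vector space $D_{x,w}$, which plays the role of the local intersection cohomology of a Schubert variety. Every path determines a vector in $D_{x,w}$, namely the image of its canonical light leaf. Problem~1.2 of \cite{LW21} is to find a set of paths whose vectors form a basis of $D_{x,w}$. We call such a set a {\sf selection}, and we call a choice of one selection for each $(W,S,\w,x)$ a {\sf selection rule}.

Selection rules exist by linear algebra; the point is to find one with a combinatorial description. A modest requirement for such a description is that, given the Coxeter matrix, the word and a path, one can decide in polynomial time whether the path is selected (compare \cite{Pak22}). We show that a standard conjecture in complexity theory forbids this.

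Let $\GG(r,p)$ be the random graph on $r$ vertices in which the edges appear independently with probability $p$. Let $\GG(r,p,k)$ be obtained from it by choosing $k$ vertices uniformly at random and adding all the edges between them. A test {\sf distinguishes} these two random graphs {\sf with error $\delta$} if it accepts the first with probability at least $1-\delta$ and the second with probability at most $\delta$. For $p=1/2$, finding an efficient test is the planted clique problem of Jerrum and Ku\v{c}era \cite{Jer92,Kuc95}. Polynomial-time tests are known once $k$ has order $\sqrt r$ \cite{AKS98}. The {\sf planted clique hypothesis} asserts that, if $0<\gamma<1/2$ and $k=\lceil r^\gamma\rceil$, then no randomised polynomial-time test achieves error $1/3$ for all large $r$. We refer to \cite{BHK19} for evidence and to \cite{HS24} for other formulations.

\begin{thmA}
Suppose that there is a selection rule for which membership can be decided in polynomial time. Then there is a randomised polynomial-time test which distinguishes $\GG(r,\frac12)$ from $\GG(r,\frac12,k)$ with error $3/r$, whenever $r\geq2$ and $40\ln r\leq k\leq r$.

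In particular, under the planted clique hypothesis, the problem of Libedinsky and Williamson has no polynomial-time solution.
\end{thmA}

The proof consults the rule only for fully commutative elements in which each generator occurs at most twice. The Coxeter groups may be taken to be all simply-laced, or all right-angled. The theorem holds equally for the original light leaves of \cite{Lib08,EW16}, and for any choice of the projector which cuts out the indecomposable bimodule.

Theorem A rests on an unconditional statement about the shape of all selections. For integers $r\geq 2$ and $L\geq1$ we construct a Coxeter system, a reduced word $\w$ of length $r(r-1)+rL$, and an element $x$, such that $\Path(x,\w)$ is the set of all graphs on the vertex set $\{1,\dots,r\}$. We say that a graph on a non-empty set $U$ of vertices, with edge set $Z$, is {\sf dense} if
\begin{equation}\label{dense}
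2|Z|\geq \binom{|U|}{2}+L|U|.
\end{equation}

\begin{thmB}
Let $0<p<1/2$ and set $\varepsilon=\big(1+(\frac{p}{1-p})^L\big)^r-1$. Let $X\subseteq\Path(x,\w)$ be any selection, and let $G$ be distributed as $\GG(r,p)$.
\begin{enumerate}
\item The probability that $G\in X$ is at least $1-\varepsilon$.
\item Fix a dense graph $Z$ on a set $U$ of vertices. Conditional on the event that $G$ induces $Z$ on $U$, the probability that $G\in X$ is at most $\varepsilon$.
\end{enumerate}
\end{thmB}

When $L$ is a large enough multiple of $\ln r$, the number $\varepsilon$ is small. A selection must then keep almost all graphs in order to be large enough, and it must discard almost all graphs with a given dense spot in order to be linearly independent.

Counting formulae of the form \eqref{count} were found by Billey and Warrington for $321$-hexagon-avoiding permutations \cite{BW01} and by Jones and Woo for cograssmannian permutations \cite{JW13}. Libedinsky and Williamson note that their problem has a unique solution for dihedral groups, for universal Coxeter groups and in the rationally smooth case \cite{LW21}. Related bases were constructed by Patimo for Grassmannians \cite{Pat22} and by Libedinsky and Patimo in type $\widetilde A_2$ \cite{LP23}. Our starting point is the work of Bowman, De~Visscher, Farrell, Hazi and Norton \cite{BDFHN}, who solve the anti-spherical form of the problem for all Hermitian symmetric pairs by a closed rule on oriented Temperley--Lieb diagrams. By Theorem A, and subject to the hypothesis, no rule of that kind covers all parabolic Coxeter systems: it already fails for the trivial parabolic subgroup. Complexity theory was used to exclude combinatorial interpretations of other numbers by Ikenmeyer, Pak and Panova \cite{IP22,IPP24}. Their assumptions concern the worst case, whereas our argument is closer in spirit to the natural proofs barrier of Razborov and Rudich \cite{RR97}.

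In Section~\ref{background} we recall what we need about light leaves, and in Section~\ref{graphs} we construct the words. Section~\ref{factorisation} estimates their Kazhdan--Lusztig polynomials, and Section~\ref{relations} finds linear relations among their light leaves. We prove Theorems A and B in Section~\ref{planted}. In Section~\ref{counting} we show that the obstruction persists for a purely combinatorial version of the problem. We also show that our Kazhdan--Lusztig polynomials are easy to compute, so that the difficulty lies entirely in choosing the paths. Two questions are not settled here. Our groups are infinite and of unbounded rank, so we obtain no obstruction for symmetric groups; and we do not exclude an efficient rule which is only required to satisfy \eqref{count}.

\section{Paths, light leaves and selections}\label{background}

\subsection{The light leaves matrix}
Let $(W,S)$ be a Coxeter system, with length function $\ell$ and Bruhat order $\leq$. Its Hecke algebra over $\ZZ[q,q^{-1}]$ has a standard basis $\{H_x\}$ and a Kazhdan--Lusztig basis $\{\uH_w\}$, normalised so that
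\[
\uH_s=H_s+q\quad (s\in S),\qquad \uH_w=\sum_{x\leq w}n_{x,w}(q)H_x,
\]
with $n_{w,w}(q)=1$ and $n_{x,w}(q)\in q\ZZ[q]$ for $x<w$.

\begin{defn}
Let $\w=s_1s_2\cdots s_l$ be a word in $S$. A {\sf path} for $\w$ is a sequence $\sfP=(x_0,\dots,x_l)$ in $W$ with $x_0=1$ and $x_i\in\{x_{i-1},x_{i-1}s_i\}$. The $i$th step is labelled $U$ if $x_{i-1}s_i>x_{i-1}$ and $D$ otherwise. It is further labelled $1$ if $x_i=x_{i-1}s_i$ (we say that the $i$th letter is {\sf used}) and $0$ otherwise. The {\sf degree} of $\sfP$ is the number of $U0$ steps minus the number of $D0$ steps. We write $\Path(x,\w)$ for the set of paths with $x_l=x$.
\end{defn}

Set $\uH_{\w}=\uH_{s_1}\cdots\uH_{s_l}$ and define polynomials by
\[
\uH_{\w}=\sum_x\Delta_{x,\w}(q)H_x=\sum_y b_{y,\w}(q)\uH_y.
\]
Deodhar's formula \cite{Deo90} states that $\Delta_{x,\w}(q)=\sum_{\sfP\in\Path(x,\w)}q^{\deg(\sfP)}$. We have $b_{y,\w}(q)=b_{y,\w}(q^{-1})$, and $b_{w,\w}(q)=1$ if $\w$ is a reduced word for $w$. Comparing the two expansions gives
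\begin{equation}\label{NB}
\Delta_{x,\w}(q)=\sum_y n_{x,y}(q)\,b_{y,\w}(q).
\end{equation}
Following \cite{BDFHN}, we read this as a factorisation $\Delta=N\times B$ of uni-triangular matrices. A uni-triangular matrix has at most one such factorisation in which the off-diagonal entries of $N$ lie in $q\ZZ[q]$ and the entries of $B$ are invariant under $q\mapsto q^{-1}$. Indeed, if $NB=N'B'$, then the off-diagonal entries of $(N')^{-1}N=B'B^{-1}$ have both properties, and so they vanish.

\subsection{Soergel bimodules}
We work in the setting of \cite[Section 2]{LW21}. Thus we fix a real realisation of $(W,S)$ for which Soergel's categorification theorem, Hom formula and conjecture hold; one exists for every Coxeter system \cite{Soe07,EW14}. Let $R$ be the associated polynomial ring, $B_s=R\otimes_{R^s}R(1)$, and $B_{\w}=B_{s_1}\cdots B_{s_l}$, where juxtaposition is the tensor product over $R$. Let $B_w$ be the indecomposable Soergel bimodule labelled by $w$. For a Soergel bimodule $M$ we set
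\[
D_x(M)=\Hom_{\not<x}(M,B_x)\otimes_R\RR,
\]
where $\Hom_{\not<x}$ denotes morphisms of all degrees, modulo the span of those which factor through a shift of some $B_y$ with $y<x$. This is an additive contravariant functor of $M$. We set $D_{x,w}=D_x(B_w)$. We shall use the following results, which can be found in \cite{Soe07,EW14} and \cite[Sections 1--2]{LW21}.

\begin{enumerate}
\item[(S1)] The bimodule $B_{\w}$ is a direct sum of shifts of the $B_y$, with graded multiplicities $b_{y,\w}(q)$.
\item[(S2)] The space of morphisms $B_y\to B_z$ of degree $d\leq0$ is zero, unless $y=z$ and $d=0$, in which case it is one-dimensional.
\item[(S3)] The graded dimension of $D_{x,w}$ is $n_{x,w}(q)$, and that of $D_x(B_{\w})$ is $\Delta_{x,\w}(q)$.
\end{enumerate}
In particular, all the polynomials in \eqref{NB} have non-negative coefficients.

We need three elementary morphisms (see \cite{EW16}). The {\sf dot} $B_s\to R$ is given by $f\otimes g\mapsto fg$ and has degree $1$. The {\sf merge} $B_sB_s\to B_s$ is given by $f\otimes g\otimes h\mapsto f\partial_s(g)\otimes h$, where $\partial_s$ is the Demazure operator, and has degree $-1$. If $s\neq t$ commute, the {\sf crossing} $B_sB_t\to B_tB_s$ is the isomorphism of degree $0$ which fixes $1\otimes1\otimes1$. All three are surjective. Dots slide through crossings: a crossing followed by a dot on $B_s$ equals the dot on $B_s$ alone. This holds because $B_sB_t$ is generated as a bimodule by $1\otimes1\otimes1$ when $s$ and $t$ commute.

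\subsection{Selections}
Each $\sfP\in\Path(x,\w)$ has a {\sf canonical light leaf} $\LL_\sfP:B_{\w}\to B_x$, and these form a basis of $D_x(B_{\w})$ \cite[Theorem 1.1]{LW21}. The morphism is built one letter at a time, and at a $U0$ step one tensors the morphism constructed so far with a dot. The only feature of the construction which we shall use is therefore the following.
\begin{enumerate}
\item[(L)] The morphism $\LL_\sfP$ is non-zero and homogeneous of degree $\deg(\sfP)$. It factors through the morphism which applies a dot at every $U0$ step of $\sfP$.
\end{enumerate}
The light leaves of \cite{Lib08,EW16}, followed by a projection onto $B_x$, also satisfy (L).

\begin{defn}
Let $\w$ be a reduced word for $w$, and fix an inclusion $\iota:B_w\to B_{\w}$ of a direct summand. A subset $X\subseteq\Path(x,\w)$ is {\sf independent} if the classes of the morphisms $\LL_\sfP\circ\iota$, for $\sfP\in X$, are linearly independent in $D_{x,w}$. It is a {\sf counting set} if it satisfies \eqref{count}. It is a {\sf selection} if these classes form a basis of $D_{x,w}$.
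\end{defn}

By (S3), a selection is the same thing as an independent counting set. In \cite{LW21} the inclusion $\iota$ comes from the ``favourite projector''; for us it can be arbitrary.

\section{Graphs as paths}\label{graphs}

For the rest of the paper we fix integers $r\geq2$ and $L\geq1$. Let $V=\{1,\dots,r\}$, let $E$ be the set of two-element subsets of $V$, and let $T=V\times\{1,\dots,L\}$. We identify a graph on $V$ with its set of edges $G\subseteq E$. For $U\subseteq V$ and $K\subseteq T$ we set
\[
T_U=U\times\{1,\dots,L\},\qquad E(K)=\{e\in E\mid T_e\subseteq K\},\qquad E_U=E(T_U).
\]
Thus $E_U$ is the complete graph on $U$.

\begin{defn}
Let $(W,S)$ be a Coxeter system with generators $s_e$ for $e\in E$ and $s_t$ for $t\in T$, such that $s_es_t$ has order at least $3$ (possibly $\infty$) when $t\in T_e$, and all other pairs of generators commute.
\end{defn}

An example is shown in Figure~\ref{coxeter}. Taking all of these orders to be $3$ gives a simply-laced group, and taking them all to be $\infty$ gives a right-angled group.

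\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\foreach \a in {90,210,330}{
 \foreach \d in {0.9,2}{
  \draw[thick] (\a:\d)--({\a+60}:1.7);
  \draw[thick] (\a:\d)--({\a-60}:1.7);}}
\foreach \a in {90,210,330}{
 \foreach \d in {0.9,2}{\draw[thick,fill=white] (\a:\d) circle (4pt);}}
\foreach \a in {30,150,270}{\draw[thick,fill=black] (\a:1.7) circle (4pt);}
\node at (150:2.5) {$s_{\{1,2\}}$};
\node at (30:2.5) {$s_{\{1,3\}}$};
\node at (270:2.2) {$s_{\{2,3\}}$};
\end{tikzpicture}
\caption{The Coxeter graph for $r=3$ and $L=2$. The black nodes are indexed by $E$ and the white nodes by $T$.}
\label{coxeter}
\end{figure}

Fix total orders on $E$ and on $T$. For a subset $A$ of $E$ or of $T$, let $\us_A$ be the word which lists the corresponding (commuting) generators in order, and let $s_A$ be their product. For $K\subseteq T$ we define the word
\[
\w_K=\us_E\;\us_{T\setminus K}\;\us_{E\setminus E(K)},
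\]
and we write $w_K$ for its product. Our main interest is in
\[
\w=\w_\emptyset=\us_E\,\us_T\,\us_E,\qquad w=w_\emptyset,\qquad x=w_T=s_E.
\]
Words of this three-layer shape generalise Braden's example of torsion in type $D_4$ \cite{WB12}.

\begin{lem}\label{length}
Let $A,A'\subseteq E$ and $K\subseteq T$, and set $z=s_As_{T\setminus K}s_{A'}$.
\begin{enumerate}
\item For $e\in E\setminus A'$, we have $zs_e<z$ if and only if $e\in A\cap E(K)$.
\item We have $\ell(z)=|A|+|T\setminus K|+|A'|-2|A\cap A'\cap E(K)|$, and $z$ determines $K$.
\item If $s_ez<z$ and $zs_e<z$ for all $e\in E$, then $z=w_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $zs_e<z$ if and only if the root $z(\alpha_e)$ is negative, in the geometric representation of $W$. The element $s_{A'}$ fixes $\alpha_e$, and
\[
s_{T\setminus K}(\alpha_e)=\alpha_e+\sum_{t\in T_e\setminus K}c_t\alpha_t\qquad\text{with all }c_t>0.
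\]
Applying $s_A$ does not alter the coefficients of the $\alpha_t$. So $z(\alpha_e)$ is positive if $e\notin E(K)$. If $e\in E(K)$, then $z(\alpha_e)=s_A(\alpha_e)$, which is negative exactly when $e\in A$.

(2) The element $s_As_{T\setminus K}$ is a product of distinct generators. Multiplying by the letters of $\us_{A'}$ one at a time and using (1) gives the length. For $e\in E(K)$, the generator $s_e$ commutes with every letter of $\us_A\,\us_{T\setminus K}\,\us_{A'}$. Deleting both copies of $s_e$ for each $e\in A\cap A'\cap E(K)$ therefore gives a reduced word for $z$. The generators which occur in a reduced word depend only on $z$, and so $z$ determines $K$.

(3) If $e\notin E(K)$, then (1) applied to $z$ and to $z^{-1}$ shows that $e\in A\cap A'$. If $e\in E(K)$, then $e$ lies in exactly one of $A$ and $A'$, for otherwise $s_e$ would not occur in the reduced word found in (2). Hence $z=w_K$.
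\end{proof}

By (2), each word $\w_K$ is reduced. In $\w$, each $s_t$ occurs once, and the two occurrences of $s_e$ are separated by $2L\geq2$ distinct generators which do not commute with $s_e$. No sequence of commutations can therefore produce a factor of the form $ss's$, and so $w$ is fully commutative.

\begin{prop}\label{paths}
Let $J,K\subseteq T$. The set $\Path(w_K,\w_J)$ is empty unless $J\subseteq K$. If $J\subseteq K$, it contains exactly one path for each subset $Z\subseteq E(K)\setminus E(J)$. This path has
\begin{itemize}
\item a $U0$ step at $s_t$, for each $t\in K\setminus J$;
\item a $U0$ step at the first occurrence of $s_e$, for each $e\in E(K)\setminus(E(J)\cup Z)$;
\item a $D0$ step at the second occurrence of $s_e$, for each $e\in Z$;
\end{itemize}
and all of its other steps are $U1$. Consequently,
\begin{equation}\label{Delta}
\Delta_{w_K,\w_J}(q)=q^{|K|-|J|}(q+q^{-1})^{|E(K)|-|E(J)|}.
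\end{equation}
\end{prop}

\begin{proof}
A path for $\w_J$ is determined by its subword $\us_A\,\us_{T\setminus K'}\,\us_{A'}$ of used letters, where $A\subseteq E$, $J\subseteq K'\subseteq T$ and $A'\subseteq E\setminus E(J)$. If the path ends at $w_K$, then $K'=K$ by Lemma~\ref{length}(2). Assume that $K'=K$. Let $F=E\setminus A$, and let $F'$ be the symmetric difference of $A'$ and $E\setminus E(K)$. The path ends at $w_K$ if and only if $s_Fs_{T\setminus K}s_{F'}=s_{T\setminus K}$. By the length formula, this happens if and only if $F=F'\subseteq E(K)$.

In other words, $s_e$ must be used twice for $e\notin E(K)$, and exactly once for $e\in E(K)$. If $e\in E(J)$, then $s_e$ occurs only once in $\w_J$ and there is no choice to make. Let $Z$ be the set of $e\in E(K)\setminus E(J)$ for which the first occurrence is used. The first occurrence of any generator is a $U$ step, and the labels of the second occurrences are given by Lemma~\ref{length}(1). Summing over $Z$ gives \eqref{Delta}.
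\end{proof}

From now on we use Proposition~\ref{paths} to make the identifications
\[
\Path(x,\w)=\{G\mid G\subseteq E\},\qquad \Path(x,\w_{T_U})=\{H\mid H\subseteq E\setminus E_U\}\quad\text{for }U\subseteq V.
\]
The degree of $H\in\Path(x,\w_{T_U})$ is
\begin{equation}\label{degree}
\deg_U(H)=L|V\setminus U|+|E\setminus E_U|-2|H|.
\end{equation}
We write $\LL^U_H$ for the corresponding light leaf, and we drop $U$ from the notation when it is empty.

\section{Estimating the Kazhdan--Lusztig polynomials}\label{factorisation}

We now show that, for a suitable weighting of the paths, the Kazhdan--Lusztig polynomial accounts for almost all of them. We abbreviate
\[
\Delta_{K,J}=\Delta_{w_K,\w_J},\qquad n_{K,J}=n_{w_K,w_J},\qquad b_{K,J}=b_{w_K,\w_J}.
\]

\begin{lem}\label{closed}
For $J\subseteq K\subseteq T$ we have $\Delta_{K,J}=\sum_{J\subseteq I\subseteq K}n_{K,I}\,b_{I,J}$.
\end{lem}

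\begin{proof}
Let $e\in E$. Using commutations, we can arrange for $\w_J$ to begin with $s_e$, and we can also arrange for it to end with $s_e$. Hence
\[
\uH_{s_e}\uH_{\w_J}=(q+q^{-1})\uH_{\w_J}=\uH_{\w_J}\uH_{s_e}.
\]
By the multiplication formula of \cite{KL79}, any product $\uH_sh$ is a linear combination of elements $\uH_y$ with $sy<y$, and similarly on the right. So if $b_{y,\w_J}\neq0$, then $s_ey<y$ and $ys_e<y$ for all $e\in E$. Moreover, $y$ is the product of a subword of $\w_J$. By Lemma~\ref{length}(3), we have $y=w_I$ for some $I\supseteq J$. Finally, $n_{K,I}\neq0$ implies that $w_K\leq w_I$, and hence that $I\subseteq K$. The result now follows from \eqref{NB}.
\end{proof}

\begin{lem}\label{blocks}
Let $U\subseteq V$ and $T_U\subseteq K\subseteq T$. Then $b_{K,T_U}=0$ unless $K=T_{U'}$ for some $U'\supseteq U$.
\end{lem}

\begin{proof}
Suppose that $K$ is not of this form. Then there is a vertex $v\notin U$ such that $K$ meets $T_{\{v\}}$ but does not contain it. Choose $t\in K\cap T_{\{v\}}$. No edge at $v$ belongs to $E(K)$, and so $E(I)=E(I\setminus\{t\})$ for all $I\subseteq K$.

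Let $\Delta$, $N$, $B$ be the matrices with entries $\Delta_{I,I'}$, $n_{I,I'}$, $b_{I,I'}$, where $I$ and $I'$ range over the sets between $T_U$ and $K$. Define $\Delta'$, $N'$, $B'$ in the same way using the sets between $T_U$ and $K\setminus\{t\}$. By Lemma~\ref{closed}, we have $\Delta=NB$ and $\Delta'=N'B'$. Sorting the sets according to whether they contain $t$, we see from \eqref{Delta} that
\[
\Delta=\Delta'\otimes\begin{pmatrix}1&0\\ q&1\end{pmatrix}
=\left(N'\otimes\begin{pmatrix}1&0\\ q&1\end{pmatrix}\right)\left(B'\otimes\begin{pmatrix}1&0\\ 0&1\end{pmatrix}\right).
\]
The first factor on the right has off-diagonal entries in $q\ZZ[q]$, and the second is invariant under $q\mapsto q^{-1}$. By uniqueness of the factorisation, the second factor is $B$. Since $t$ belongs to $K$ but not to $T_U$, the entry $b_{K,T_U}$ is zero.
\end{proof}

Together, the two lemmas give
\begin{equation}\label{recursion}
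\Delta_{T_{U''},T_U}=\sum_{U\subseteq U'\subseteq U''}n_{T_{U''},T_{U'}}\,b_{T_{U'},T_U}\qquad\text{for }U\subseteq U''\subseteq V.
\end{equation}

\begin{thm}\label{mass}
Let $q>1$ be a real number, and set $\varepsilon=(1+q^{-2L})^r-1$. For every $U\subseteq V$ we have
\[
\Delta_{T,T_U}(q)-n_{T,T_U}(q)\leq\varepsilon\,\Delta_{T,T_U}(q).
\]
\end{thm}

\begin{proof}
Let $J\subseteq K\subseteq T$. Every term in Lemma~\ref{closed} has non-negative coefficients, and so both $n_{K,J}$ and $b_{K,J}$ are bounded above by $\Delta_{K,J}$ at every positive real number. We apply the second bound at $q^{-1}$. By the symmetry of $b_{K,J}$ and by \eqref{Delta},
\[
b_{K,J}(q)=b_{K,J}(q^{-1})\leq\Delta_{K,J}(q^{-1})=q^{-2(|K|-|J|)}\Delta_{K,J}(q).
\]
Formula \eqref{Delta} also shows that $\Delta_{T,K}\Delta_{K,J}=\Delta_{T,J}$. Therefore
\[
n_{T,K}(q)\,b_{K,J}(q)\leq q^{-2(|K|-|J|)}\Delta_{T,J}(q).
\]
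We now use \eqref{recursion} with $U''=V$. The term with $U'=U$ is $n_{T,T_U}(q)$, and so
\[
\Delta_{T,T_U}(q)-n_{T,T_U}(q)\leq\Delta_{T,T_U}(q)\sum_{U\subsetneq U'\subseteq V}q^{-2L(|U'|-|U|)}.
\]
The sum on the right equals $(1+q^{-2L})^{r-|U|}-1$, which is at most $\varepsilon$.
\end{proof}

\begin{eg}\label{small}
Let $L=1$. For $r=3$ we have $\Delta_{x,\w}(q)=q^6+3q^4+3q^2+1$ and $n_{x,w}(q)=q^6+3q^4+3q^2$. The only selection consists of all the graphs other than the triangle. For $r=4$, equation \eqref{recursion} reads
\[
q^4(q+q^{-1})^6=(q^{10}+6q^8+15q^6+16q^4+6q^2)+4(q^4+2q^2)+(q^2+6+q^{-2}).
\]
The three terms come from $U'=\emptyset$, from the four sets $U'$ of size three, and from $U'=V$. The first term is $n_{x,w}(q)$. A selection therefore contains $16$ graphs with three edges and $6$ graphs with four edges.
\end{eg}

\section{Light leaves of graphs with a dense subgraph}\label{relations}

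Fix a non-empty set $U\subseteq V$ and a graph $Z\subseteq E_U$. We shall show that the light leaves of all the graphs which induce $Z$ on $U$ factor through a single morphism. When $Z$ is dense, this morphism has non-positive degree, and this forces linear relations.

\begin{defn}
We define $\Phi_Z:B_{\w}\to B_{\w_{T_U}}$ to be the following composite.
\begin{enumerate}
\item Apply a dot to $s_t$ for each $t\in T_U$, and to the first occurrence of $s_e$ for each $e\in E_U\setminus Z$.
\item For each $e\in E_U$, the generator $s_e$ now commutes with all the other remaining generators. Use crossings to move its second occurrence into the first layer of the word: into the vacated position if $e\notin Z$, and next to the first occurrence if $e\in Z$.
\item For each $e\in Z$, merge the two occurrences of $s_e$.
\end{enumerate}
\end{defn}

The morphism $\Phi_Z$ is a composite of surjections, and so it is surjective. It is homogeneous of degree
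\begin{equation}\label{degPhi}
\deg(\Phi_Z)=L|U|+\binom{|U|}2-2|Z|.
\end{equation}

\begin{prop}\label{factor}
For every $H\subseteq E\setminus E_U$, the light leaf $\LL_{Z\cup H}$ is a non-zero scalar multiple of $\LL^U_H\circ\Phi_Z$.
\end{prop}

\begin{proof}
Set $G=Z\cup H$. Let $d_G:B_{\w}\to B_{\us_G}B_{\us_E}$ be the morphism which applies a dot to every $s_t$ with $t\in T$, and to the first occurrence of every $s_e$ with $e\notin G$. By Proposition~\ref{paths} and (L), we have $\LL_G=f\circ d_G$ for some morphism $f:B_{\us_G}B_{\us_E}\to B_x$ of degree $-|G|$.

In the same way, $\LL^U_H$ factors through dots on the $s_t$ with $t\notin T_U$, and on the first occurrences of the $s_e$ with $e\notin E_U\cup H$. These tensor factors are involved in $\Phi_Z$ only through crossings, and so we can slide the dots past $\Phi_Z$. Together with the dots in step (1) of $\Phi_Z$, they make up $d_G$. Hence $\LL^U_H\circ\Phi_Z=f'\circ d_G$ for some morphism $f':B_{\us_G}B_{\us_E}\to B_x$. By \eqref{degree} and \eqref{degPhi} we have $\deg_U(H)+\deg(\Phi_Z)=\deg(G)$, and so $f'$ also has degree $-|G|$.

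Since the generators indexed by $E$ commute, we have $\uH_{\us_G}\uH_{\us_E}=(q+q^{-1})^{|G|}\uH_x$. By (S1) and (S2), the space of morphisms $B_{\us_G}B_{\us_E}\to B_x$ of degree $-|G|$ is one-dimensional. Now $f\neq0$ because $\LL_G\neq0$, and $f'\neq0$ because $\LL^U_H\neq0$ and $\Phi_Z$ is surjective. Thus $f$ is a non-zero multiple of $f'$, as required.
\end{proof}

\begin{thm}\label{rank}
Suppose that $Z$ is dense, in the sense of \eqref{dense}. For every independent set $X\subseteq\Path(x,\w)$ we have the coefficientwise inequality
\[
\sum_{\substack{H\subseteq E\setminus E_U\\ Z\cup H\in X}}q^{\deg_U(H)}\leq\Delta_{T,T_U}(q)-n_{T,T_U}(q).
\]
\end{thm}

\begin{proof}
Set $y=w_{T_U}$, and note that $y\neq w$ because $U$ is non-empty. Choose a decomposition $B_{\w_{T_U}}=B_y\oplus M$, and let $j:M\to B_{\w_{T_U}}$ be the inclusion. By (S3), the graded dimension of $D_x(M)$ is $\Delta_{T,T_U}(q)-n_{T,T_U}(q)$.

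Since $Z$ is dense, the degree \eqref{degPhi} is at most zero. By (S2), the component of $\Phi_Z\circ\iota:B_w\to B_y\oplus M$ in $B_y$ vanishes. Hence $\Phi_Z\circ\iota=j\circ\psi$ for some $\psi:B_w\to M$. By Proposition~\ref{factor}, there are non-zero scalars $c_H$ such that
\[
\LL_{Z\cup H}\circ\iota=c_H\,(\LL^U_H\circ j)\circ\psi\qquad\text{for all }H\subseteq E\setminus E_U.
\]
The linear map $D_x(\psi):D_x(M)\to D_{x,w}$ therefore sends the classes of the $\LL^U_H\circ j$ with $Z\cup H\in X$ to a linearly independent family. So these classes are themselves linearly independent in $D_x(M)$. The class indexed by $H$ is homogeneous of degree $\deg_U(H)$, and the result follows.
\end{proof}

\begin{eg}
Let $r=4$ and $L=1$, and let $Z$ be a triangle on a set $U$ of three vertices. The bound in Theorem~\ref{rank} is $q^2+3+q^{-2}$. So a selection does not contain $Z$, and it contains at most one of the three graphs obtained from $Z$ by adding an edge. The $16$ graphs with three edges in Example~\ref{small} must therefore be the spanning trees. Only three graphs with four edges are triangle-free, and so every selection also contains some graphs with a dense subgraph.
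\end{eg}

\section{Selections detect planted cliques}\label{planted}

We first translate degrees into probabilities. Let $0<p<1/2$, and define $q>1$ by $q^{-2}=p/(1-p)$. Then
\[
p=\frac{q^{-1}}{q+q^{-1}},\qquad 1-p=\frac{q}{q+q^{-1}},
\]
and the numbers called $\varepsilon$ in Theorem B and in Theorem~\ref{mass} agree. By \eqref{Delta} and \eqref{degree},
\begin{equation}\label{probability}
\frac{q^{\deg_U(H)}}{\Delta_{T,T_U}(q)}=p^{|H|}(1-p)^{|E\setminus E_U|-|H|}\qquad\text{for }H\subseteq E\setminus E_U.
\end{equation}
If $G$ is distributed as $\GG(r,p)$, then this is the probability that $G\setminus E_U=H$.

\begin{proof}[Proof of Theorem B]
(1) Since $X$ is a counting set, \eqref{probability} with $U=\emptyset$ shows that the probability in question is $n_{T,\emptyset}(q)/\Delta_{T,\emptyset}(q)$. This is at least $1-\varepsilon$ by Theorem~\ref{mass}.

(2) The random graphs $G\cap E_U$ and $G\setminus E_U$ are independent. By \eqref{probability}, the conditional probability is
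\[
\frac1{\Delta_{T,T_U}(q)}\sum_{\substack{H\subseteq E\setminus E_U\\ Z\cup H\in X}}q^{\deg_U(H)}
\leq\frac{\Delta_{T,T_U}(q)-n_{T,T_U}(q)}{\Delta_{T,T_U}(q)}\leq\varepsilon,
\]
where we have used Theorem~\ref{rank} and then Theorem~\ref{mass}.
\end{proof}

Theorem B requires $p<1/2$. To treat graphs of density $1/2$, we delete some edges at random.

\begin{proof}[Proof of Theorem A]
Set $L=\lceil4\ln r\rceil$ and $p=3/8$. Since $(3/5)^4<\exp(-2)$, we have $(\frac p{1-p})^L\leq r^{-2}$, and so
\[
\varepsilon\leq(1+r^{-2})^r-1\leq\exp(1/r)-1\leq2/r.
\]
Let $X\subseteq\Path(x,\w)$ be the selection which the rule provides for these values of $r$ and $L$. Given a graph $\Gamma$ on $V$, our test proceeds as follows.
\begin{enumerate}
\item Keep each edge of $\Gamma$ independently with probability $3/4$, and call the result $G$.
\item Write down the Coxeter matrix, the word $\w$, and the path corresponding to $G$ under Proposition~\ref{paths}. Accept if this path belongs to $X$.
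\end{enumerate}
The rank of $W$ and the length of $\w$ are $O(r^2)$, and so the test runs in polynomial time.

If $\Gamma$ is distributed as $\GG(r,\frac12)$, then $G$ is distributed as $\GG(r,\frac38)$. By Theorem B(1), the test accepts with probability at least $1-2/r$.

Now let $\Gamma$ be distributed as $\GG(r,\frac12,k)$, and condition on the set $U$ of $k$ planted vertices. The edges of $G$ are then independent, and they appear with probability $3/4$ inside $E_U$ and $3/8$ outside it. Set $Z=G\cap E_U$ and $m=\binom k2$. The assumption $40\ln r\leq k\leq r$ forces $r\geq4$, and hence
\[
8L+1\leq32\ln r+9\leq40\ln r\leq k.
\]
It follows that $m\geq4Lk\geq32L^2$. In particular $Lk\leq m/4$, and so $Z$ is dense as soon as $|Z|\geq5m/8$. The variable $|Z|$ is binomial with parameters $m$ and $3/4$. By Hoeffding's inequality \cite{Hoe63}, it falls below its mean by $m/8$ or more with probability at most
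\[
\exp(-2m/8^2)\leq\exp(-L^2)\leq1/r.
\]
Conditional on any dense value of $Z$, the test accepts with probability at most $2/r$, by Theorem B(2). Altogether, it accepts with probability at most $3/r$.

For the last assertion, note that $\lceil r^\gamma\rceil\geq40\ln r$ for all large $r$.
\end{proof}

\begin{rmk}
The bound for planted graphs used only that $X$ is independent. So suppose that we can recognise in polynomial time an independent set which contains $\GG(r,\frac38)$ with probability at least $\delta$. Then the acceptance probabilities of the resulting test on $\GG(r,\frac12)$ and on $\GG(r,\frac12,k)$ differ by at least $\delta-3/r$. Thus even a fixed positive proportion of a selection, measured in this way, would detect cliques of logarithmic size with constant advantage.
\end{rmk}

\section{Counting sets}\label{counting}

In this section we set linear independence aside, and ask what can be said about counting sets. We first show that the obstruction survives under one natural combinatorial condition.

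Suppose that $k=2L+1\leq r$, and let $U\subseteq V$ have size $k$. By Proposition~\ref{paths}, the clique $E_U$ is a path of degree $Lk-\binom k2=0$ in $\Path(w_{T_U},\w)$. Its subword of used letters agrees with $\w_{T_U}$. We may therefore compose it with any $H\in\Path(x,\w_{T_U})$, by using only those letters of this subword which $H$ uses. The result is the graph $E_U\cup H\in\Path(x,\w)$. If the identity $\Delta=N\times B$ is to be realised by composing paths, then a composite of this kind should not also be counted by $n_{x,w}(q)$. (Compare the path-by-path factorisation in type $(C_n,A_{n-1})$ in \cite[Section 8]{BDFHN}.)

\begin{thm}\label{combinatorial}
Let $k=2L+1\leq r$. Let $X\subseteq\Path(x,\w)$ be a counting set, and let $X_U\subseteq\Path(x,\w_{T_U})$ be a counting set for each $U\subseteq V$ of size $k$. Suppose that
\[
E_U\cup H\notin X\qquad\text{for all such $U$ and all $H\in X_U$.}
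\]
Then, for $p$ and $\varepsilon$ as in Theorem B, membership of $X$ distinguishes $\GG(r,p)$ from $\GG(r,p,k)$ with error $\varepsilon$.
\end{thm}

\begin{proof}
By \eqref{probability} and Theorem~\ref{mass}, the graph $\GG(r,p)$ belongs to $X$ with probability at least $1-\varepsilon$. Conditional on the planted set being $U$, the graph $\GG(r,p,k)$ has the form $E_U\cup H$, where $H$ has the distribution \eqref{probability}. By Theorem~\ref{mass} again, $H\in X_U$ with probability at least $1-\varepsilon$, and in this event $E_U\cup H\notin X$.
\end{proof}

For example, if $p=1/4$, then the error is at most $2/r$ for every odd $k$ with $4\ln r+1\leq k\leq r$. A polynomial-time rule satisfying the condition of Theorem~\ref{combinatorial} would therefore refute the planted clique hypothesis for edge density $1/4$.

Some condition beyond \eqref{count} is needed for our words, as our final result shows.

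\begin{prop}\label{easy}
The polynomial $n_{x,w}(q)$ can be computed in time polynomial in $r$ and $L$. Moreover, there is a counting set in $\Path(x,\w)$ for which membership can be decided in polynomial time.
\end{prop}

\begin{proof}
Let $U\subseteq U''\subseteq V$ have sizes $a$ and $c$. By \eqref{Delta}, \eqref{recursion} and induction on $c-a$, the polynomials $n_{T_{U''},T_U}$ and $b_{T_{U''},T_U}$ depend only on $a$ and $c$. Calling them $n_{c,a}$ and $b_{c,a}$, we have
\[
n_{c,a}+b_{c,a}=q^{L(c-a)}(q+q^{-1})^{\binom c2-\binom a2}-\sum_{a<i<c}\binom{c-a}{i-a}n_{c,i}\,b_{i,a}\qquad\text{for }a<c.
\]
The right-hand side determines both summands on the left, since the first lies in $q\ZZ[q]$ and the second is invariant under $q\mapsto q^{-1}$. There are $O(r^2)$ polynomials to compute. Their exponents are at most $rL+|E|$ in absolute value, and their coefficients are at most $2^{|E|}$. This proves the first claim, as $n_{x,w}=n_{r,0}$.

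For the second, order the graphs with $d$ edges lexicographically and keep the first $\nu_d$ of them, where $\nu_d$ is the coefficient of $q^{rL+|E|-2d}$ in $n_{x,w}(q)$. The position of a graph in this order is a sum of at most $|E|+1$ binomial coefficients, and so it can be computed in polynomial time.
\end{proof}

For these words, then, Deodhar's numerical condition can be met efficiently. Under the planted clique hypothesis, its refinement by Libedinsky and Williamson cannot.

\end{document}
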